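\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\intR}{\int_{-\infty}^{\infty}}

\begin{document}
\title{A short proof of the heavy-traffic formula for mean congestion\\ in large-scale service systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janssen, van Leeuwaarden and Mathijsen used a non-standard saddle point method to approximate the mean congestion in a bulk service queue with capacity $s$ and utilization $1-\gamma/s^\alpha$. We derive their formula from Fourier inversion and Taylor's theorem. The absolute error turns out to be bounded, so that for all $\alpha\geq1/2$ the relative error is $O(s^{-\alpha})$, which implies their $O(s^{-\min(1,\alpha)})$. For $\alpha<1/2$ we recover the exponential bound that their proof provides. A separate argument shows that the relative error estimate is false in that range, and identifies the missing factor.
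\end{abstract}

\section{Introduction}
A service system that pools the demand of many customers can run close to full utilization and still keep delays short. How close depends on the amount of spare capacity. Suppose that $n$ independent customers each bring a demand per period with mean $\mu$ and variance $\sigma^2$, and that the capacity $s$ per period is chosen such that
\begin{equation}\label{scaling}
\rho=\frac{n\mu}{s}=1-\frac{\gamma}{s^\alpha},\qquad \alpha>0.
\end{equation}
Square-root capacity sizing is the case $\alpha=1/2$. Smaller and larger values of $\alpha$ give the \emph{moderate} and \emph{extreme} heavy-traffic regimes of Janssen, van Leeuwaarden and Mathijsen \cite{JLM}. Their main theorem \cite[Theorem~3]{JLM} states that the mean stationary congestion level $\mu_Q$ satisfies
\begin{equation}\label{claim}
\mu_Q=m\,\bigl(1+O(s^{-\min(1,\alpha)})\bigr),\qquad s\to\infty,
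\end{equation}
where
\begin{equation}\label{defm}
m=\frac{2\sigma}{\pi}\sqrt{\frac{s}{2\mu}}\;G(d),\qquad
G(b)=\int_0^\infty\frac{t^2}{b^2+t^2}\,\frac{dt}{e^{b^2+t^2}-1},\qquad
d^2=\frac{\gamma^2\mu}{2\sigma^2}\,s^{1-2\alpha}.
\end{equation}

The proof in \cite{JLM} derives Pollaczek's contour integral from a factorization over the zeros of a characteristic equation. It then locates a saddle point, constructs a path through it by Lagrange inversion (uniformly in $s$), and deforms the contour onto that path. Finally it expands each quantity attached to the saddle point and follows the errors through the integral.

The proof given here uses no zeros, saddle point analysis, series inversion or contour deformation. We write $\mu_Q$ and $m$ as integrals over the same explicit straight line and subtract. On this line the Gaussian transform is real. Taking real parts therefore reduces the leading error term to at most a constant times $\theta/(\theta^2+y^2)$, where $\theta$ is the abscissa of the line, and this function has integral $\pi$ however small $\theta$ is. The result is $\mu_Q=m+O(1)$. For $\alpha\geq 1/2$ this gives \eqref{claim}, with a better error term when $\alpha>1$ and without the aperiodicity condition of \cite{JLM}.

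The range of $\alpha$ needs a comment. The theorem in \cite{JLM} is printed without a restriction on $\alpha$, but the text before it announces \eqref{claim} for $\alpha\geq1/2$, and for $\alpha<1/2$ its proof gives only an exponential upper bound. We prove both of these assertions. The restriction cannot be dropped: for Poisson demand, \eqref{claim} is false for every $\alpha<1/2$. We show this at the end of the paper, where we also prove a corrected formula for that range.

\medskip\noindent{\bf Connections to earlier work.}
The integral that we start from is Pollaczek's formula for the mean, in the vertical-line form used by Abate, Choudhury and Whitt \cite{ACW}. The number $m$ is the expected maximum of a Gaussian random walk, the walk that Sigman and Whitt \cite{SW} obtain as the limit of nearly deterministic queues. The calculation that turns the Gaussian Pollaczek integral into \eqref{defm} appears in Mathijsen, Janssen, van Leeuwaarden and Zwart \cite[\S3]{MJLZ}. Lemmas \ref{lemQ} and \ref{lemG} below are thus known, and we include their short proofs.

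Closest in method is the work of Boon, Janssen and van Leeuwaarden \cite[\S\S3--4]{BJL}, which builds on Kingman \cite{Kingman}. For regimes with an exponential limit they also avoid saddle points, by integrating over a line through the minimum of a quadratic approximation. Their error terms contain a logarithmic factor. For the Gaussian regime, \cite[\S5]{BJL} returns to the saddle point method, which is also the method of \cite[\S4]{MJLZ} and \cite[Chap.~2]{thesis}. Comparing a logarithmic transform with a reference transform under the integral sign is familiar from corrected diffusion approximations \cite{Siegmund,BG}, and real parts and the Cauchy kernel play a central role in \cite[\S3]{BG}. Our contribution is the direct comparison with the Gaussian walk, with a bounded error that covers all $\alpha\geq1/2$ at once.

\medskip\noindent{\bf Structure of the paper.}
The model is described in \S\ref{secmodel}, and \S\ref{secline} contains three short lemmas. The main theorem is proved in \S\ref{secmain}. The correction for $\alpha<1/2$ is in \S\ref{secmod}, on which nothing earlier depends. Appendix \ref{app} proves the one random walk identity that we use.

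\section{Model description and notation}\label{secmodel}
Let $X$ be a non-negative integer-valued random variable with mean $\mu>0$ and variance $\sigma^2>0$, such that $\E z^X<\infty$ for some $z>1$. The demands $A_1,A_2,\ldots$ in successive periods are independent, and each is a sum of $n$ independent copies of $X$. The congestion evolves as
\begin{equation}\label{lindley}
Q_0=0,\qquad Q_k=(Q_{k-1}+A_k-s)^+,
\end{equation}
where $x^+=\max(x,0)$. With $S_k=A_1+\cdots+A_k-ks$, the mean of its stationary distribution is given by the Kac--Spitzer formula (see Appendix \ref{app})
\begin{equation}\label{kac}
\mu_Q=\sum_{k=1}^\infty\frac{\E S_k^+}{k}.
\end{equation}

We assume \eqref{scaling}, where $\gamma$ may vary with $s$ in a compact subset of $(0,\infty)$, and we take $s$ sufficiently large throughout. Implied constants depend only on this compact set, on $\alpha$ and on the law of $X$. Put
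\begin{equation}\label{param}
V=\frac{\sigma^2}{\mu}\,s,\qquad \theta=\frac{\mu}{\sigma^2}\,(1-\rho),
\qquad\text{so that}\qquad d^2=\tfrac12V\theta^2,\qquad m=\frac{\sqrt{2V}}{\pi}\,G(d).
\end{equation}
Then $V$ and $n$ are of exact order $s$, and $\theta$ is of exact order $s^{-\alpha}$. The step $S_1$ has mean $-\theta V$ and variance $\rho V$. Its transform is
\[
\varphi(w)=\E e^{wS_1}=e^{-sw}(\E e^{wX})^n.
\]
In a fixed disk around $0$ the function $\ln\E e^{wX}$ is analytic, and there $\varphi=e^L$ with
\begin{equation}\label{L}
L(w)=-sw+n\ln\E e^{wX}=-\theta Vw+\tfrac12\rho Vw^2+\tfrac16n\kappa w^3+O(V|w|^4),
\end{equation}
where $\kappa=\E(X-\mu)^3$. In particular,
\begin{equation}\label{phitheta}
\varphi(\theta)=\exp\bigl(-d^2(1+O(\theta))\bigr)<1.
\end{equation}

\section{Integrals along a straight line}\label{secline}
For real $y$ we write
\[
w=\theta+iy,\qquad u=\tfrac12V|w|^2=d^2+\tfrac12Vy^2.
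\]
We also use the function
\begin{equation}\label{f}
f(z)=-\ln(1-e^{-z})=\sum_{k=1}^\infty\frac{e^{-kz}}{k},\qquad \re z>0.
\end{equation}
Termwise differentiation shows that, for $\re z\geq x>0$,
\begin{equation}\label{fbounds}
|f'(z)|\leq\frac{1}{e^x-1}\leq\frac1x,\qquad |f''(z)|\leq\frac{1}{4\sinh^2(x/2)}\leq\frac1{x^2}.
\end{equation}
The first two lemmas put $\mu_Q$ and $m$ in the same form.

\begin{lemma}\label{lemQ}
For any $\theta>0$ with $\varphi(\theta)<1$,
\[
\mu_Q=\frac1{2\pi}\intR\frac{-\ln(1-\varphi(w))}{w^2}\,dy.
\]
\end{lemma}
\begin{proof}
The continuous integrable function $x^+e^{-\theta x}$ has the integrable Fourier transform $w^{-2}$. By Fourier inversion, $x^+=\frac1{2\pi}\intR e^{wx}w^{-2}\,dy$, and hence $\E S_k^+=\frac1{2\pi}\intR\varphi(w)^kw^{-2}\,dy$. Insert this in \eqref{kac}. Fubini's theorem applies in both steps because $\E|e^{wS_k}|=\varphi(\theta)^k$ is summable.
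\end{proof}

\begin{lemma}\label{lemG}
For any $V,\theta>0$, with $d^2=\frac12V\theta^2$ and $m=\sqrt{2V}\,G(d)/\pi$,
\begin{equation}\label{mint}
m=\frac{V}{2\pi}\intR\frac{y^2}{|w|^2}\,\frac{dy}{e^u-1}=\frac1{2\pi}\intR\re\frac{f(u)}{w^2}\,dy.
\end{equation}
\end{lemma}
\begin{proof}
For the first equality substitute $t=y\sqrt{V/2}$ in $G(d)$. For the second integrate by parts, using $\frac{d}{dy}(y/|w|^2)=\re w^{-2}$ and $\frac{d}{dy}f(u)=-Vy/(e^u-1)$.
\end{proof}

Away from $y=0$, a standard symmetrization bound will suffice.

\begin{lemma}\label{lemT}
There are $p,h>0$, depending only on the law of $X$, such that for all small $x\geq0$ and all real $y$,
\[
|\varphi(x+iy)|\leq\varphi(x)\exp\bigl(-np\sin^2(hy/2)\bigr).
\]
\end{lemma}
\begin{proof}
Let $X'$ be an independent copy of $X$, and choose $h>0$ with $2p:=\Prob(X-X'=h)>0$. Let $x$ be so small that $B:=(\E e^{xX})^2\leq2$. Then
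\[
|\E e^{(x+iy)X}|^2=\E\bigl[e^{x(X+X')}\cos(y(X-X'))\bigr]\leq B-2p(1-\cos hy)\leq B\,e^{-2p\sin^2(hy/2)}.
\]
Raise this to the power $n/2$ and multiply by $e^{-sx}$.
\end{proof}

\section{Heavy-traffic behavior of the mean congestion level}\label{secmain}

\begin{theorem}\label{main}
For every $\alpha>0$ we have $\mu_Q=m+O(1)$. For $\alpha\geq1/2$,
\begin{equation}\label{mainformula}
\mu_Q=\frac{2\sigma}{\pi}\sqrt{\frac{s}{2\mu}}\int_0^\infty\frac{t^2}{d^2+t^2}\,\frac{e^{-d^2-t^2}}{1-e^{-d^2-t^2}}\,dt\;\bigl(1+O(s^{-\alpha})\bigr),
\end{equation}
and in particular \eqref{claim} holds.
\end{theorem}

\begin{proof}
By \eqref{phitheta} and Lemmas \ref{lemQ} and \ref{lemG},
\begin{equation}\label{diff}
\mu_Q-m=\frac1{2\pi}\intR\Delta(y)\,dy,\qquad \Delta(y)=\re\frac{-\ln(1-\varphi(w))-f(u)}{w^2}.
\end{equation}
Since $w-2\theta=-\overline w$, we have $-\theta Vw+\frac12Vw^2=-u$. For small $|w|$, \eqref{L} therefore reads $\varphi(w)=e^{-u+r}$, with
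\[
\frac{r}{w^2}=-\tfrac12(1-\rho)V+\tfrac16n\kappa w+O(V|w|^2).
\]
Here $1-\rho=O(\theta)$, $\kappa$ is real, and $\re w=\theta\leq|w|$. Dividing by $u=\frac12V|w|^2$ gives
\begin{equation}\label{r}
\frac{r}{u}=O(|w|),\qquad \frac1u\,\re\frac{r}{w^2}=O\Bigl(\frac{\theta}{|w|^2}+1\Bigr).
\end{equation}
As $\theta\to0$, we can fix $c>0$, independent of $s$, such that \eqref{r} holds and $|r|\leq u/2$ for $|y|\leq c$.

Let $|y|\leq c$. The segment from $u$ to $u-r$ lies in $\re z\geq u/2$, so Taylor's theorem and \eqref{fbounds} give
\[
|f(u-r)-f(u)+rf'(u)|\leq 2|r|^2/u^2.
\]
Now $-\ln(1-\varphi(w))=f(u-r)$, and $f'(u)$ is \emph{real} with $|f'(u)|\leq1/u$. Hence, by \eqref{r},
\begin{equation}\label{key}
|\Delta(y)|\leq\frac1u\,\Bigl|\re\frac r{w^2}\Bigr|+\frac{2|r|^2}{u^2|w|^2}=O\Bigl(\frac{\theta}{\theta^2+y^2}+1\Bigr).
\end{equation}
The integral of $\theta/(\theta^2+y^2)+1$ over $|y|\leq c$ is at most $\pi+2c$.

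Let $|y|>c$. By Lemma \ref{lemT}, together with $\varphi(\theta)<1$, $n\geq1$ and $V\geq2$,
\[
|\Delta(y)|\leq\frac{f\bigl(p\sin^2(hy/2)\bigr)+f(c^2)}{y^2}.
\]
The numerator is independent of $s$, is periodic, and has only logarithmic singularities. So this range contributes $O(1)$ as well, and $\mu_Q=m+O(1)$.

Finally, keeping only $\theta\leq|y|\leq2\theta$ in the first integral in \eqref{mint}, we get
\[
m\geq\frac{V\theta}{2\pi(e^{5d^2}-1)}=\frac1{\pi\theta}\,\frac{d^2}{e^{5d^2}-1}.
\]
If $\alpha\geq1/2$, then $d$ is bounded, so that $1/m=O(\theta)=O(s^{-\alpha})$. This proves \eqref{mainformula}.
\end{proof}

Taking real parts is what makes the error bounded. With absolute values alone, the bound in \eqref{key} would be $O(1/|w|)$, whose integral is of order $\ln s$. The bounded error is visible in the Poisson data of \cite[Table~3]{JLM}. For $s=1000$, $\gamma=0.1$ and $\alpha=0.6,\,0.75,\,0.9$, the values of $\mu_Q$ reported there are about $297$, $871$ and $2487$, while $m-\mu_Q$ is $0.326$, $0.333$ and $0.335$.

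The bound that \cite{JLM} proves for $\alpha<1/2$ follows directly from Lemma \ref{lemQ}.

\begin{proposition}\label{expbound}
If $\alpha\in(0,1/2)$, then $\mu_Q=O(e^{-\lambda d^2})$ for every fixed $\lambda\in(0,1)$.
\end{proposition}
\begin{proof}
Since $|\varphi(w)|\leq\varphi(\theta)$ and $\intR|w|^{-2}dy=\pi/\theta$, we have $\mu_Q\leq-\ln(1-\varphi(\theta))/(2\theta)$. Now use \eqref{phitheta}. The factor $1/\theta$ is absorbed because $d^2$ grows like a positive power of $s$.
\end{proof}

\section{A corrected formula for moderate heavy traffic}\label{secmod}
Theorem \ref{main} and Proposition \ref{expbound} contain all that is established in the proof of \cite[Theorem~3]{JLM}. We now go further and determine what becomes of \eqref{claim} when $\alpha<1/2$. As in the classical theory of large deviations for sums \cite{Cramer,BR}, the Gaussian exponent $d^2$ has to give way to the exact exponent
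\[
D^2=-\ln\,\inf_{x>0}\varphi(x).
\]
We obtain the result by moving the line of integration to the point where this infimum is attained.

\begin{theorem}\label{moderate}
If $\alpha\in(0,1/2)$, then $D^2=d^2+O(s^{1-3\alpha})$ and
\[
\mu_Q=m\,e^{d^2-D^2}\bigl(1+O(s^{-\alpha})\bigr).
\]
\end{theorem}
\begin{proof}
We have $L'(0)=-\theta V$, and $L''=V(1+O(\theta))$ on $[0,2\theta]$. So the convex function $\varphi$ is minimal at a point $\theta_*=\theta(1+O(\theta))$. Expanding $L(0)=0$ around $\theta_*$ gives $D^2=\frac12V_*\theta_*^2$ with $V_*=V(1+O(\theta))$. Thus $D^2=d^2(1+O(\theta))$, which is the first assertion.

For the rest of this proof put
\[
w=\theta_*+iy,\qquad t=y\sqrt{V_*/2},\qquad u=D^2+t^2,\qquad m_*=\sqrt{2V_*}\,G(D)/\pi.
\]
By Lemmas \ref{lemQ} and \ref{lemG}, \eqref{diff} holds with $m_*$ in place of $m$. Since $L'(\theta_*)=0$, expansion around $\theta_*$ yields
\[
r:=L(w)+u=t^2\bigl(a_0+ia_1y+O(y^2)\bigr),
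\]
where $a_0=1-L''(\theta_*)/V_*=O(\theta)$ and $a_1=-L'''(\theta_*)/(3V_*)=O(1)$ are real. Because $\re(iy/w^2)=2\theta_*y^2/|w|^4$, it follows that
\[
r=O(t^2|w|),\qquad \re\frac r{w^2}=O\Bigl(\frac{\theta t^2}{|w|^2}+t^2\Bigr).
\]
Fix $c>0$ such that these bounds hold and $|r|\leq t^2/2$ for $|y|\leq c$. The series \eqref{f} shows that $|f^{(j)}(z)|\leq e^{-D^2}|f^{(j)}(x)|$ for $j=0,1,2$ whenever $x>0$ and $\re z\geq D^2+x$. The Taylor step that led to \eqref{key} now gives, for $0<|y|\leq c$,
\[
\Delta(y)=O\Bigl(\frac{\theta t^2}{|w|^2(e^u-1)}+e^{-D^2}\bigl[t^2|f'(t^2)|+t^4f''(t^2/2)\bigr]\Bigr).
\]
The first term integrates to $O(\theta m_*)$ by \eqref{mint}. By \eqref{fbounds}, the expression in square brackets is bounded and decays exponentially in $t^2$. So the integral of the second term with respect to $y$ is $O(e^{-D^2}/\sqrt s)$.

For $|y|>c$, Lemma \ref{lemT} gives
\[
|\Delta(y)|\leq e^{-D^2}\,\frac{f\bigl(np\sin^2(hy/2)\bigr)+f(t^2)}{y^2}.
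\]
Note that $\intR f(ay^2)\,dy$ is a finite constant times $a^{-1/2}$, and that $|\sin(hy/2)|\geq h|y|/\pi$ for $|y|\leq\pi/h$. Hence the first term in the numerator has integral $O(1/\sqrt s)$ over each period, and the second has integral $O(1/\sqrt s)$ over the whole line. Summing over the periods with the weight $y^{-2}$, we find that this range also contributes $O(e^{-D^2}/\sqrt s)$.

Restricting the integral $G(D)$ to $[0,1]$ shows that $G(D)\geq e^{-D^2-1}/(3D^2+3)$. As $D\to\infty$, we get $e^{-D^2}/\sqrt s=O(m_*D^2/s)=O(\theta^2m_*)$. Altogether, $\mu_Q=m_*(1+O(\theta))$.

It remains to compare $m_*$ with $m$. We have
\[
e^{b^2}G(b)=\int_0^\infty\frac{t^2e^{-t^2}}{x(1-e^{-x})}\,dt,\qquad x=b^2+t^2.
\]
Changing $b$ from $d$ to $D$ multiplies $x$ by $1+O(\theta)$, uniformly in $t$. The same is then true of $1-e^{-x}$, which is increasing, concave and zero at $0$. Hence $e^{D^2}m_*=e^{d^2}m\,(1+O(\theta))$.
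\end{proof}

\begin{proposition}\label{counter}
If $X$ is Poisson with mean $1$, then \eqref{claim} fails for every $\alpha\in(0,1/2)$. For $\alpha<1/3$ we even have $\mu_Q/m\to0$.
\end{proposition}
\begin{proof}
Here $L(x)=n(e^x-1)-sx$ is minimal at $x=-\ln\rho$, and $d^2=\frac12s(1-\rho)^2$. Therefore
\[
D^2=s(\rho-1-\ln\rho)=s\sum_{j=2}^\infty\frac{(1-\rho)^j}{j}\geq d^2+\tfrac13\gamma^3s^{1-3\alpha}.
\]
By Theorem \ref{moderate}, $\ln(\mu_Q/m)\leq-\frac13\gamma^3s^{1-3\alpha}+O(s^{-\alpha})$. Since $1-3\alpha>-\alpha$, the left-hand side is not $O(s^{-\alpha})$, and it tends to $-\infty$ if $\alpha<1/3$.
\end{proof}

This example meets all the assumptions of \cite{JLM}, for instance with $n=s-\lceil s^{1-\alpha}\rceil$. On the positive side, Theorems \ref{main} and \ref{moderate} show that $\mu_Q/m\to1$ for every $X$ as in \S\ref{secmodel} as soon as $\alpha>1/3$.

\appendix
\section{Proof of the Kac--Spitzer formula}\label{app}
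Formula \eqref{kac} goes back to \cite{Kac,Spitzer}, and the following argument for it is classical. Let $S_0=0$ and $M_k=\max_{0\leq j\leq k}S_j$. Iterating \eqref{lindley} and reversing the order of the steps shows that $Q_k$ has the law of $M_k$. Hence $\mu_Q=\lim_k\E M_k$ by monotone convergence.

If $S_k\leq0$, then $M_k=M_{k-1}$. If $S_k>0$, then $M_k=S_1+M'$, where $M'=\max_{1\leq j\leq k}(S_j-S_1)$. A cyclic shift of the $k$ steps shows that $(M',S_k)$ and $(M_{k-1},S_k)$ have the same law. Therefore
\[
\E M_k-\E M_{k-1}=\E\bigl[S_1\mathbf 1_{\{S_k>0\}}\bigr]=\frac1k\,\E S_k^+,
\]
where the last equality holds by symmetry in the $k$ steps. Summing over $k$ gives \eqref{kac}.

\begin{thebibliography}{99}
\bibitem{ACW} J. Abate, G.L. Choudhury and W. Whitt. Calculation of the GI/G/1 waiting-time distribution and its cumulants from Pollaczek's formulas. \emph{Archiv f\"ur Elektronik und \"Ubertragungstechnik} 47 (1993), 311--321.

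\bibitem{BR} R.R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

\bibitem{BG} J. Blanchet and P. Glynn. Complete corrected diffusion approximations for the maximum of a random walk. \emph{Ann. Appl. Probab.} 16 (2006), 951--983.

\bibitem{BJL} M.A.A. Boon, A.J.E.M. Janssen and J.S.H. van Leeuwaarden. Heavy-traffic single-server queues and the transform method. arXiv:2206.09844.

\bibitem{Cramer} H. Cram\'er. Sur un nouveau th\'eor\`eme-limite de la th\'eorie des probabilit\'es. \emph{Actualit\'es Sci. Indust.} 736 (1938), 5--23.

\bibitem{JLM} A.J.E.M. Janssen, J.S.H. van Leeuwaarden and B.W.J. Mathijsen. Novel heavy-traffic regimes for large-scale service systems. arXiv:1411.5251. Statements and numbering refer to the arXiv version.

\bibitem{Kac} M. Kac. Toeplitz matrices, translation kernels and a related problem in probability theory. \emph{Duke Math. J.} 21 (1954), 501--509.

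\bibitem{Kingman} J.F.C. Kingman. The single server queue in heavy traffic. \emph{Proc. Cambridge Philos. Soc.} 57 (1961), 902--904.

\bibitem{thesis} B.W.J. Mathijsen. \emph{Asymptotic dimensioning of stochastic service systems}. PhD thesis, 2017. arXiv:1706.09440.

\bibitem{MJLZ} B.W.J. Mathijsen, A.J.E.M. Janssen, J.S.H. van Leeuwaarden and B. Zwart. Robust heavy-traffic approximations for service systems facing overdispersed demand. arXiv:1512.05581.

\bibitem{Siegmund} D. Siegmund. Corrected diffusion approximations in certain random walk problems. \emph{Adv. in Appl. Probab.} 11 (1979), 701--719.

\bibitem{SW} K. Sigman and W. Whitt. Heavy-traffic limits for nearly deterministic queues: stationary distributions. \emph{Queueing Syst.} 69 (2011), 145--173.

\bibitem{Spitzer} F. Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.
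\end{thebibliography}

\end{document}
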